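\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}
\newcommand{\hr}{\hat\rho}
\newcommand{\hm}{\hat\mu}
\newcommand{\hf}{\hat f}
\newcommand{\bP}{\bar P}
\newcommand{\bL}{\bar L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Div}{div}

\title{The sharp coarse-graining error in relative entropy\\ for overdamped Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

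\begin{document}
\maketitle

\begin{abstract}
We study the error made when the slow variables of an overdamped Langevin dynamics are replaced by the effective dynamics built from conditional expectations. For nonlinear coarse-graining maps, the known bounds in relative entropy stay of order one as the ratio $\ve$ of the fast to the slow time scale tends to zero. We prove that the error at time $t$ is at most $C\ve^3/(\ve+\min\{t,1\})^2$ times the initial relative entropy. The estimate holds for vector-valued maps, for all initial data and for all times, with no assumption on the mixing of the slow variables. An example shows that the prefactor is optimal at every time of any bounded interval. The proof rests on a differential inequality for a relative entropy that depends on two times.
\end{abstract}

\tableofcontents

\section{Introduction}

Coarse-graining replaces a high-dimensional system by a closed equation for a few slow observables. For overdamped Langevin dynamics, Legoll and Leli\`evre \cite{LL10} closed the equation by conditional expectations at equilibrium, and bounded the error in relative entropy for a single observable. Duong, Lamacz, Peletier, Schlichting and Sharma \cite{DLPSS} extended this bound to vector-valued observables and added a Wasserstein estimate. Later work covers pathwise errors \cite{LLO,LZ}, non-reversible diffusions \cite{HNS} and Markov chains \cite{HMS}.

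The entropy bounds of \cite{LL10,DLPSS} contain a term that measures the nonlinearity of the observables, and scale separation does not make this term small. In this paper we determine the true size of the error.

\subsection{The central question}

We normalise the temperature to one and consider
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t\quad\text{in }\R^d,
\]
with law $\rho_t$ and invariant probability measure $\mu=e^{-V}dq$. Let $\xi:\R^d\to\R^k$, $k<d$, be a \emph{coarse-graining map}. The \emph{coarse-grained dynamics} is $\hr_t=\xi_\#\rho_t$. Set
\[
G=D\xi D\xi^\top,\quad B=D\xi\nabla V-\Delta\xi,\quad A(z)=\E_\mu[G\mid\xi=z],\quad b(z)=\E_\mu[B\mid\xi=z].
\]
The \emph{effective dynamics} is the law $\eta_t$ of the solution of
\[
dY_t=-b(Y_t)\,dt+\sqrt{2A(Y_t)}\,dW_t\quad\text{in }\R^k.
\]
With $\Ent(\nu|\nu')=\int\log(d\nu/d\nu')\,d\nu$, Theorem 1.1 of \cite{DLPSS} reads
\begin{equation}\label{old}
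\Ent(\hr_t|\eta_t)\le\Ent(\hr_0|\eta_0)+\frac14\Big(\lambda_{\Ent}^2+\frac{\kappa_{\Ent}^2}{\alpha_{\rm TI}\alpha_{\rm LSI}}\Big)\big(\Ent(\rho_0|\mu)-\Ent(\rho_t|\mu)\big).
\end{equation}
Here $\alpha_{\rm TI}$ and $\alpha_{\rm LSI}$ are the Talagrand and Log-Sobolev constants of $\mu$ conditioned on the level sets of $\xi$. The constant $\kappa_{\Ent}$ is a Lipschitz constant of the local mean force, and $\lambda_{\Ent}$ measures the oscillation of $G$ on the level sets. The model case of scale separation is
\begin{equation}\label{sep}
V=\ve^{-1}V_0+V_1,\qquad D\xi\,\nabla V_0=0,\qquad \alpha_{\rm LSI}\gtrsim\ve^{-1}.
\end{equation}
The prefactor in \eqref{old} is then $O(\ve^2)$ for affine $\xi$, but of order one for general $\xi$ \cite[Section 4]{DLPSS}. This raises the question:

\emph{Does the relative entropy error vanish with $\ve$ for nonlinear coarse-graining maps, and what is its exact order?}

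\subsection{Main results}

Our hypotheses, collected in Assumption \ref{ass}, involve the small parameter $\ve$ and one constant $K$. They hold for every pair $(V,\xi)$ covered by \eqref{old}. For the families \eqref{sep} they hold with $K$ independent of $\ve$ (Remark \ref{rem}).

\begin{theorem}\label{main}
Under Assumption \ref{ass} there is a constant $C$, depending only on $d$ and $K$, such that for all probability measures $\rho_0,\eta_0$ and all $t\ge0$,
\begin{equation}\label{new}
\Ent(\hr_t|\eta_t)\le\Ent(\hr_0|\eta_0)+\frac{C\,\ve^3}{(\ve+t\wedge1)^2}\,\Ent(\rho_0|\mu).
\end{equation}
If $\xi$ is affine, the denominator can be replaced by $\ve+t\wedge1$.
\end{theorem}

For $\eta_0=\hr_0$ the error is therefore $O(\ve)$ uniformly in time, and $O(\ve^3)$ uniformly for $t\ge t_0>0$. The second theorem shows that neither the powers of $\ve$ nor the time profile in \eqref{new} can be improved on bounded time intervals.

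\begin{theorem}\label{lower}
For every $T>0$ there are a map $\xi:\R^2\to\R$, a family \eqref{sep} satisfying Assumption \ref{ass} with $K$ independent of $\ve$, and constants $c,\ve_0>0$ with the following property. For all $\ve\le\ve_0$ and $t\in(0,T]$ there is $\rho_0$ with $\frac12\le d\rho_0/d\mu\le\frac32$ such that, for $\eta_0=\hr_0$,
\[
2\Ent(\hr_t|\eta_t)\ge\|\hr_t-\eta_t\|_{L^1}^2\ge\frac{c\,\ve^3}{(\ve+t)^2}.
\]
\end{theorem}

In particular, the time-uniform rate $\ve^2$ of the affine case is false for nonlinear maps. The total variation bound that follows from \eqref{new} by Pinsker's inequality is optimal as well.

\subsection{Central ingredients of the proofs}

\emph{A two-time entropy.} Let $\Theta(s,t)$ be the entropy, relative to $\eta_t$, of the measure that follows the coarse-grained dynamics until time $s$ and the effective dynamics afterwards. We prove $|\partial_s\Theta|^2\le Cm\,|\partial_t\Theta|$, where $m$ is controlled by the distance of $\rho_s$ from local equilibrium. We then integrate along a curve $t=t(s)$, as one does with the Li--Yau inequality \cite{LY}. The choice of the curve lets the slow diffusion damp the error made in the initial layer.

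Switching between two dynamics at an intermediate time also underlies the bi-coupling method of Ren and Wang \cite{RW}. The weight $1/(t-s)$ that we attach to a mismatch of diffusion matrices is familiar from \cite{EMZ}.

\emph{Relaxation to local equilibrium.} We follow the evolution of the conditional entropy on the level sets, as in the two-scale methods of \cite{LRS,GOVW}. The first-order estimate this gives is not strong enough for \eqref{new}. We improve it by comparing $\hr_t$ with the smoother measure $\eta_t$, in the spirit of Yau's method \cite{Yau}.

\emph{Smoothing on the fast scale.} Near $s=t$ we combine Bismut's formula \cite{EL} with Wang's integration by parts formula \cite{Wang}.

\subsection{Novelties}

\begin{enumerate}
\item \emph{Nonlinear maps.} The entropy bounds of \cite{LL10,DLPSS}, and their extension in \cite{HNS}, vanish with $\ve$ only when the diffusion matrix of the slow variables is essentially independent of the fast ones. Theorem \ref{main} removes this restriction.
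\item \emph{Optimal rate.} At fixed positive times the rate $\ve^3$ improves the known rate $\ve^2$ even for affine maps, and Theorem \ref{lower} gives a matching lower bound.
\item \emph{All times.} The Wasserstein bound of \cite{DLPSS} grows exponentially in time. The time-uniform averaging estimates of Xie and Zhang \cite{XZ} apply to more general systems, but they concern H\"older observables and require mixing of the limit dynamics. Estimate \eqref{new} is in entropy and needs no such hypothesis.
\end{enumerate}

\subsection{Outline}

Section \ref{S2} contains the assumptions and basic identities. Theorem \ref{main} is proved in Section \ref{S3} and Theorem \ref{lower} in Section \ref{S4}. Section \ref{S5} discusses the limits of the results. The appendix treats the regularity of the effective dynamics.

\section{Overdamped Langevin dynamics}\label{S2}

\subsection{Setup of the system}

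Let $\hm=\xi_\#\mu=e^{-U}dz$. Let $\bar\mu_z$ be the conditional measure of $\mu$ on $\Sigma_z=\{\xi=z\}$, and put $\Pi\phi(z)=\int\phi\,d\bar\mu_z$. We identify a function of $z$ with its composition with $\xi$.

\begin{assume}\label{ass}
The maps $V$ and $\xi$ are $C^3$, $\int e^{-V}=1$, and for some $\ve\in(0,1]$ and $K\ge1$:
\begin{enumerate}
\item[(A1)] $K^{-1}\mathrm{Id}\le G\le K\,\mathrm{Id}$, $\ |D^2\xi(q)|\le K/(1+|q|^2)$ and $|D^3\xi|\le K$;
\item[(A2)] $|D^2V|\le K/\ve$ and $|D(D\xi\nabla V)|\le K$;
\item[(A3)] $\Ent(\nu|\bar\mu_z)\le K\ve\int|\nabla_{\Sigma_z}\log(d\nu/d\bar\mu_z)|^2d\nu$ for all $z$ and all probability measures $\nu$ on $\Sigma_z$;
\item[(A4)] $|\xi(0)|+|(D\xi\nabla V)(0)|+\int|q|\,d\bar\mu_0\le K$.
\end{enumerate}
\end{assume}

From now on $C$ and $c$ denote positive constants that depend only on $d$ and $K$. We write
\[
\omega(z)=(1+|z|^2)^{-1/2},\qquad M=G^{-1}D\xi,\qquad F=M\nabla V-\Div M,
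\]
so that $F$ is the local mean force. Since $|\xi(q)|\le C(1+|q|)$, the assumptions give
\begin{equation}\label{lip}
|DG|+|DM|\le C\omega^2,\qquad |D^2G|+|DF|+|DB|\le C.
\end{equation}

\begin{remark}\label{rem}
The hypotheses of \eqref{old} include (A1), a bounded Hessian of $V$ and a Log-Sobolev inequality on the level sets. They imply Assumption \ref{ass} with $\ve=1$ and some $K$.

Now consider a family \eqref{sep}, $0<\ve\le1$, where $V_0,V_1$ have bounded Hessians and $\xi$ satisfies (A1). Since $D\xi\nabla V=D\xi\nabla V_1$, conditions (A1)--(A3) hold uniformly in $\ve$. So does (A4). Indeed, let $a(\ve)=\int|q|\,d\bar\mu_0$. The field $\nabla V_0$ is tangential, so $\Pi(\Delta V_0-\nabla V\cdot\nabla V_0)=0$. This gives $\int|\nabla V_0|^2d\bar\mu_0\lesssim\ve+\ve^2(1+a^2)$. By the Poincar\'e inequality,
\[
|a'(\ve)|=\ve^{-2}|\mathrm{Cov}_{\bar\mu_0}(|q|,V_0)|\lesssim\ve^{-1/2}+1+a,
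\]
and Gronwall's lemma bounds $a$.
\end{remark}

\subsection{Functional inequalities}

We recall standard consequences of (A3), see \cite[Chapter 5]{BGL}. First, $\bar\mu_z$ satisfies the Poincar\'e inequality $\mathrm{Var}(\phi)\le C\ve\,\Pi|\nabla\phi|^2$. Second, if $|\nabla\phi|\le\ell$ on $\Sigma_z$, Herbst's argument gives
\begin{equation}\label{herbst}
\Pi\exp\big(c|\phi-\Pi\phi|^2/(\ve\ell^2)\big)\le2.
\end{equation}
By the entropy inequality, every probability measure $\nu$ on $\Sigma_z$ then satisfies
\begin{equation}\label{transport}
\Big|\int\phi\,d\nu-\Pi\phi\Big|^2\le C\ve\ell^2\Ent(\nu|\bar\mu_z),\qquad
\int|\phi-\Pi\phi|^2d\nu\le C\ve\ell^2\big(1+\Ent(\nu|\bar\mu_z)\big).
\end{equation}
We also use the differentiation formula \cite[Lemma 2.4]{DLPSS}, in the form
\begin{equation}\label{diff}
\nabla U=\Pi F,\qquad\nabla\Pi\phi=\Pi\big[M\nabla\phi-(F-\nabla U)\phi\big].
\end{equation}
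It holds for $C^1$ functions such that $\phi$ and $\nabla\phi$ grow polynomially. To see this, transport $\Sigma_z$ by the flows of the rows of $M$ and use \eqref{herbst} to differentiate under the integral.

\subsection{Effective dynamics}

Let $L=\Delta-\nabla V\cdot\nabla$ and $\bL=A:D^2-b\cdot\nabla$, with semigroups $P_t$ and $\bP_t$. The operator $\bL$ is symmetric in $L^2(\hm)$, with carr\'e du champ $\Gamma(\phi)=\nabla\phi\cdot A\nabla\phi$. Hence $g_t=d\eta_t/d\hm$ satisfies $g_t=\bP_tg_0$. We call a density \emph{regular} if it belongs to $C^1_b$ and is bounded away from zero. The next two lemmas are proved in the appendix.

\begin{lemma}\label{coef}
We have $|DA|\le C\omega^2$, $\ |D^2A|+|Db|+|D^2U|\le C$, and $|b|+|\nabla U|\le C/\omega$.
\end{lemma}

\begin{lemma}\label{eff}
Let $0<t\le2$. For $\phi\in C_b^1(\R^k)$,
\begin{equation}\label{grad}
|\nabla\bP_t\phi|\le C\bP_t|\nabla\phi|,\qquad|D^2\bP_t\phi|^2\le Ct^{-1}\bP_t|\nabla\phi|^2.
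\end{equation}
If $g_0$ is regular and $\gamma=\nabla\log g_t$, then
\begin{equation}\label{hess}
t\int|\gamma|^2d\eta_t+t^2\int\omega^2\Big(\frac{|D^2g_t|^2}{g_t^2}+|\gamma|^4\Big)d\eta_t\le C\Ent(\eta_0|\hm).
\end{equation}
\end{lemma}

\subsection{Coarse-grained dynamics}

Write $f_t=d\rho_t/d\mu=P_tf_0$, $\ \hf_t=\Pi f_t=d\hr_t/d\hm$ and $H_0=\Ent(\rho_0|\mu)$. Until Section \ref{general} we assume that $f_0$ and $g_0$ are regular.

The proof of \eqref{grad} also applies to $L$, with constants depending on $\ve$. Together with \eqref{diff}, this shows that $f_t,\hf_t,g_t$ are regular and have bounded second derivatives, locally uniformly in $t>0$. Moreover $\nabla V\in L^2(\mu)$ and $\nabla U\in L^2(\hm)$, because both potentials have bounded Hessians. These facts, with the usual cut-offs, justify the differentiations and integrations by parts below.

Let $\bar\rho_{t,z}$ be the conditional measure of $\rho_t$ on $\Sigma_z$. Dropping $t$ from the notation, we set
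\[
\av\phi=\int\phi\,d\bar\rho_{t,z},\qquad\delta\phi=\av\phi-\Pi\phi,\qquad e=\Ent(\bar\rho_{t,z}|\bar\mu_z),
\]
and we write $\|\cdot\|$ for the norm of $L^2(\hr_t)$. The conditional entropy and the Fisher information are
\[
E_t=\int e\,d\hr_t=\Ent(\rho_t|\mu)-\Ent(\hr_t|\hm),\qquad I_t=\int|\nabla\log f_t|^2d\rho_t.
\]
From \eqref{lip} and \eqref{transport},
\begin{equation}\label{fibre}
\begin{gathered}
|\delta F|^2+|\delta B|^2\le C\ve e,\qquad|\delta G|^2\le C\min\{1,\ve\omega^4e\},\\
\av{|G-A|^2}\le C\min\{1,\ve\omega^4(1+e)\}.
\end{gathered}
\end{equation}
Define
\begin{equation}\label{uh}
u=\nabla\log\hf=\av{M\nabla\log f}-\delta F,\qquad h=\av{D\xi\nabla\log f}-Au,
\end{equation}
where the second expression for $u$ is \eqref{diff} with $\phi=f$. By (A3), \eqref{fibre} and the entropy dissipation identity,
\begin{equation}\label{basic}
E_t\le H_0,\qquad E_t\le K\ve I_t,\qquad\|u_t\|^2\le CI_t,\qquad\int_0^\infty I_t\,dt\le H_0.
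\end{equation}
Finally, for $\psi\in C_b^2(\R^k)$ we test $\partial_tf=Lf$ with $\psi\circ\xi$. Integrating by parts once or twice gives
\begin{equation}\label{defect}
\int\psi\,(\partial_t\hf-\bL\hf)\,d\hm=-\int\nabla\psi\cdot h\,d\hr=\int(\delta G:D^2\psi-\delta B\cdot\nabla\psi)\,d\hr.
\end{equation}

\section{Relative entropy estimate}\label{S3}

The proof of Theorem \ref{main} has three steps:
\begin{enumerate}
\item bound the error by a time integral involving $\|h_s\|$ and $E_s$ (Section \ref{twotime});
\item estimate $\|h_s\|$ at each time (Section \ref{smooth});
\item prove that $E_s$ decays faster than $(\ve/s)^2$ on the unit time interval (Section \ref{relax}).
\end{enumerate}

\subsection{A two-time entropy inequality}\label{twotime}

For $0\le s\le t$ let $\Theta(s,t)=\Ent\big((\bP_{t-s}\hf_s)\hm\,\big|\,\eta_t\big)$. Thus $\Theta(T,T)=\Ent(\hr_T|\eta_T)$, and $\Theta(0,t)\le\Ent(\hr_0|\eta_0)$ by the data processing inequality. Put
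\[
m(s,t)=\min\Big\{\|h_s\|^2,\ \frac{\ve E_s}{t-s}\Big\}.
\]

\begin{prop}\label{HJ}
Let $t(\cdot)$ be Lipschitz on $[0,T]$, with $t(T)=T$ and $0<t(s)-s\le2$ for $s<T$. If $\pm t'>0$ almost everywhere, then
\[
\pm\big[\Theta(T,T)-\Theta(0,t(0))\big]\le C\int_0^T\frac{m(s,t(s))}{|t'(s)|}\,ds.
\]
If $\xi$ is affine, $m$ can be replaced by $\ve E_s$.
\end{prop}

\begin{proof}
Let $\tilde f=\bP_{t-s}\hf_s$ and $r=\tilde f/g_t$. As functions of $t$, both $\tilde f$ and $g_t$ solve the effective equation. Hence
\[
\partial_t\Theta=-J,\qquad J=\int\Gamma(\log r)\,\tilde f\,d\hm.
\]
Next, $\partial_s\tilde f=\bP_{t-s}(\partial_s\hf_s-\bL\hf_s)$. So $\partial_s\Theta$ equals \eqref{defect} at time $s$, with $\psi=\bP_{t-s}\log r$. By \eqref{grad} and the symmetry of $\bP_{t-s}$,
\[
\int\big(|\nabla\psi|^2+(t-s)|D^2\psi|^2\big)d\hr_s\le C\int\bP_{t-s}|\nabla\log r|^2\,\hf_s\,d\hm\le CJ.
\]
The two forms of \eqref{defect}, together with \eqref{fibre}, now give $|\partial_s\Theta|^2\le CmJ$. For affine $\xi$ we have $\delta G=0$, so that $|\partial_s\Theta|^2\le C\ve E_sJ$. Along the curve,
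\[
\pm\frac{d}{ds}\Theta(s,t(s))\le\sqrt{CmJ}-|t'|J\le\frac{Cm}{4|t'|}.\qedhere
\]
\end{proof}

\subsection{Smoothing on the fast time scale}\label{smooth}

\begin{prop}\label{smoothing}
For $t>0$ and $\tau=t\wedge\ve$,
\[
\|h_t\|^2\le C\frac\ve\tau H_0,\qquad\int\omega^8|u_t|^8d\hr_t\le C\tau^{-4}H_0.
\]
\end{prop}

\begin{proof}
By restarting at time $t-\tau$ we may assume $t=\tau$. Let $\pi(x,y)$ be the symmetric kernel of $P_\tau$ with respect to $\mu$. Let $(X,Y)$ have law $\pi\,\mu\otimes\mu$, and set
\[
Z=\xi(X),\qquad\Phi=f_0(Y),\qquad n=\nabla_x\log\pi(X,Y).
\]
We use the following formulas, from \cite{EL} and \cite{Wang} respectively:
\begin{align*}
\nabla P_\tau\phi(x)&=\E_x\Big[\phi(X_\tau)\frac1{\sqrt2\,\tau}\int_0^\tau(D_xX_s)^\top dW_s\Big],\\
P_\tau\nabla\phi(y)&=\E_y\Big[\phi(X_\tau)\frac1{\sqrt2\,\tau}\int_0^\tau\big(\mathrm{Id}+sD^2V(X_s)\big)dW_s\Big].
\end{align*}
By (A2) and $\tau\le\ve$, both stochastic integrands are bounded by $C$. The formulas express $n$ and $\nabla V(X)-n$ as conditional expectations of the two weights. Jensen's inequality therefore gives
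\begin{equation}\label{score}
\E[n\mid X]=0,\qquad\E\big[e^{c\tau|n|^2}\mid X\big]\le2,\qquad\E\big[e^{c\tau|n-\nabla V(X)|^2}\mid Y\big]\le2.
\end{equation}

We have $\hf_\tau=\E[\Phi\mid Z]$ and $\nabla f_\tau=\E[\Phi n\mid X]$. By \eqref{uh}, $\hf u=\E[\Phi\,\Xi_1\mid Z]$ and $\hf h=\E[\Phi\,\Xi_2\mid Z]$, where all coefficients are evaluated at $X$ and
\begin{align*}
\Xi_1&=Mn-(F-\nabla U)=M(n-\nabla V)+\Div M+\nabla U,\\
\Xi_2&=(G-A)Mn+A(F-\nabla U)=(G-A)\Xi_1+G(F-\nabla U).
\end{align*}
Put $\mathcal K=\ve^{-1}\big(\omega^{-2}|G-A|^2+|F-\nabla U|^2\big)$. By \eqref{herbst}, $\E[e^{2c_0\mathcal K}\mid Z]\le C$ for some $c_0>0$. Let $(\Xi,p)$ be either $(\sqrt\tau\,\omega\,\Xi_1,8)$ or $(\sqrt{\tau/\ve}\;\Xi_2,2)$. The first expressions for $\Xi_1,\Xi_2$ show that
\[
\E[\Xi\mid Z]=0,\qquad\E[e^{c|\Xi|}\mid Z]\le C.
\]
The second expressions and the bound $\omega|\nabla U|\le C$ show that
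\begin{equation}\label{Xi}
|\Xi|^p\le C(1+\mathcal K)\big(1+\sqrt\tau\,|n-\nabla V|\big)^8.
\end{equation}
Both claims amount to $\E\,\mathcal N\le CH_0$, where $\mathcal N=\hf^{1-p}\,|\E[\Phi\,\Xi\mid Z]|^p$.

Let $\varphi(x)=x\log x-x+1$ and $\mathcal E=\E[\varphi(\Phi)\mid Z]$, so that $\E\,\mathcal E=H_0$. Where $\mathcal E\le\varphi(\frac12)$, Jensen's inequality gives $\hf\ge\frac12$. There we apply Young's inequality $|\Phi-1|x\le\varphi(\Phi)+e^x-1-x$ with $x=c\sqrt{\mathcal E}\,|\Xi|$ and obtain
\[
|\E[\Phi\,\Xi\mid Z]|=|\E[(\Phi-1)\Xi\mid Z]|\le C\sqrt{\mathcal E}.
\]
Hence $\mathcal N\le C\mathcal E$ on this set.

Where $\mathcal E>\varphi(\frac12)$, we use H\"older's inequality and the event $\mathcal B=\{\Phi>2e^{c_0\mathcal K}\}$:
\[
\mathcal N\le\E[\Phi|\Xi|^p\mid Z]\le2\,\E[e^{c_0\mathcal K}|\Xi|^p\mid Z]+\E[\Phi|\Xi|^p\one_{\mathcal B}\mid Z]\le C\mathcal E+\E[\Phi|\Xi|^p\one_{\mathcal B}\mid Z].
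\]
On $\mathcal B$ we have $\Phi(1+\mathcal K)\le C\Phi\log\Phi\le C\varphi(\Phi)$. The last quantity is a function of $Y$. So \eqref{Xi} and the third bound in \eqref{score} give $\E[\Phi|\Xi|^p\one_{\mathcal B}]\le CH_0$.
\end{proof}

\subsection{Relaxation of the conditional entropy}\label{relax}

\begin{prop}\label{Eprop}
For all $t\ge0$,
\[
E_t\le C\Big(1+\frac{t\wedge1}\ve\Big)^{-9/4}H_0,\qquad\int_{1/2}^\infty E_s\,ds\le C\ve^2H_0.
\]
\end{prop}

We do not optimise the exponent $9/4$, since any exponent above $2$ suffices.

\begin{proof}
By \eqref{basic} we may assume that $\ve\le\frac14$ is smaller than any prescribed constant depending on $d$ and $K$.

\emph{Step 1: a first-order estimate.} Put
\[
v=\nabla\log(f/\hf),\qquad\iota=\av{|v|^2},\qquad j=\av{D\xi\,v},\qquad\mathcal D=\int\iota\,d\hr.
\]
By (A3), $e\le K\ve\iota$, and so $E\le K\ve\mathcal D$. Subtracting the derivatives of $\Ent(\rho|\mu)$ and $\Ent(\hr|\hm)$ gives
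\begin{equation}\label{Eeq}
E'=-\int v\cdot\nabla\log f\,d\rho=-\mathcal D-\int u\cdot j\,d\hr.
\end{equation}
By \eqref{uh}, $\av{Mv}=\delta F$. Hence $j=\av{(G-A)Mv}+A\,\delta F$, and \eqref{fibre} yields
\[
|j|^2\le C\big(\ve^2+\ve\omega^4+\min\{1,\ve^2\omega^4\iota\}\big)\iota.
\]
For $y\in\R^k$ define $\mathcal R(y)=|y|^2\min\{1,\ve^2\omega^4|y|^2\}^3$. For $0<\theta\le1$, distinguishing whether $\ve^2\omega^4|y|^2\le\theta$ shows that
\[
\min\{1,\ve^2\omega^4\iota\}|y|^2\le\theta\iota+\theta^{-3}\mathcal R(y).
\]
Using also $h=j+\delta G\,u$, we deduce the pointwise bounds
\begin{equation}\label{yj}
|y||j|\le\tfrac18\iota+C(\ve^2+\ve\omega^4)|y|^2+C\mathcal R(y),\qquad|h|^2\le C\iota+C\mathcal R(u).
\end{equation}
Let $R=\int\mathcal R(u)\,d\hr$. Since $\mathcal R(u)\le\ve^6\omega^8|u|^8$, Proposition \ref{smoothing} gives
\begin{equation}\label{Rb}
R_t\le C\ve^2H_0\qquad\text{for }t\ge\ve.
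\end{equation}
Taking $y=u$ in \eqref{yj}, we obtain
\begin{equation}\label{first}
E'\le-c\ve^{-1}E+C\ve I+CR.
\end{equation}
Integration from time $\ve$, with \eqref{basic} and \eqref{Rb}, gives
\begin{equation}\label{E1}
E_t\le C(e^{-ct/\ve}+\ve)H_0\qquad\text{for all }t\ge0.
\end{equation}

\emph{Step 2: the integral over long times.} Let $M_i$ be the $i$-th row of $M$, and let $\lambda_i=M_i\cdot\nabla\log f-F_i$. Then $u_i=\av{\lambda_i}+\partial_iU$, and \eqref{diff} gives
\[
\partial_iu_i=\partial_i^2U+\av{M_i\cdot\nabla\lambda_i}+\av{\lambda_i^2}-\av{\lambda_i}^2\ge-C(1+\sigma),
\]
where $\sigma=\av{|D^2\log f|+|\nabla\log f|}$. Since $u_i\hf=\partial_i\hf$, integration by parts yields
\begin{align*}
\int\omega^2u_i^4\,d\hr&=\int\big[-3\omega^2u_i^2\,\partial_iu_i+(\omega^2\partial_iU-\partial_i\omega^2)u_i^3\big]d\hr\\
&\le C\int\big[\omega^2u_i^2(1+\sigma)+\omega|u_i|^3\big]d\hr.
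\end{align*}
By Young's inequality, $\int\omega^2|u|^4d\hr\le C\int|D^2\log f|^2d\rho+CI$.

Bochner's formula and (A2) give
\[
I'\le-2\int|D^2\log f|^2d\rho+2K\ve^{-1}I.
\]
We integrate this from a time $s\in[\frac14,\frac12]$ at which $I_s\le4H_0$. Since $\mathcal R(u)\le\ve^2\omega^2|u|^4$, it follows that $\int_{1/2}^\infty R\,dt\le C\ve H_0$. Integrating \eqref{first} over $[\frac12,\infty)$ and using \eqref{E1} proves the second claim.

\emph{Step 3: preliminary bounds on the marginal.} In Steps 3 and 4 we take $\eta_0=\hr_0$, and we write $\hat H_t=\Ent(\hr_t|\eta_t)$ and $\Lambda=\log(1/\ve)$. Let $2\ve\le T\le\frac32$. On $[T/2,T]$ we have $E_s\le C\ve H_0/T$ by \eqref{E1}, and $\|h_s\|^2\le CH_0$. On $[0,T/2]$ we use $\int E_s\,ds\le K\ve H_0$. Therefore
\begin{equation}\label{mint}
\int_0^Tm(s,T)\,ds\le C\frac{\ve^2}TH_0+CH_0\int_{T/2}^T\min\Big\{1,\frac{\ve^2}{T(T-s)}\Big\}ds\le C\frac{\ve^2\Lambda}TH_0.
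\end{equation}
Proposition \ref{HJ} with $t(s)=(T+s)/2$ gives
\begin{equation}\label{H1}
\hat H_T\le C\ve^2\Lambda H_0/T.
\end{equation}

Next we apply Proposition \ref{HJ} with the stationary solution $\hm$ as reference, along the curves $t(s)=T\mp\ve(1-s/T)$. For this reference $\Theta(0,t)=\Ent(\eta_t|\hm)$. Since $|t'|=\ve/T$ and $t(s)-s\ge(T-s)/2$, estimate \eqref{mint} yields
\[
\Ent(\eta_{T+\ve}|\hm)-C\ve\Lambda H_0\le\Ent(\hr_T|\hm)\le\Ent(\eta_{T-\ve}|\hm)+C\ve\Lambda H_0.
\]
By \eqref{hess}, $-\frac d{dt}\Ent(\eta_t|\hm)\le CH_0/t$ for $t\le2$. So for $2\ve\le T\le1$,
\[
\Ent(\hr_T|\hm)-\Ent(\hr_{T+\ve}|\hm)\le C\ve\Lambda H_0/T.
\]
On the other hand, for $t\ge\ve$,
\[
\frac d{dt}\Ent(\hr_t|\hm)=-\int u\cdot(Au+h)\,d\hr\le-c\|u\|^2+CH_0.
\]
We conclude that
\begin{equation}\label{window}
\int_T^{T+\ve}\|u_s\|^2ds\le C\ve\Lambda H_0/T\qquad\text{for }2\ve\le T\le1.
\end{equation}

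\emph{Step 4: a second-order estimate.} Let $2\ve\le t\le1$. Put $r=\hf/g$, $\gamma=\nabla\log g$ and $w=u-\gamma=\nabla\log r$. With $\zeta(r)=\min\{r,(4-r)_+\}$, define
\[
\mathcal W=\zeta(r)\nabla g,\qquad y=u-\frac{\mathcal W}{\hf}=\frac{\zeta(r)}rw+\Big(1-\frac{\zeta(r)}r\Big)u.
\]
These fields satisfy
\begin{gather*}
|y|\le|w|+|u|\one_{r>2},\qquad|y|\le|u|+|\gamma|\one_{r\le4},\\
|\mathcal W|\le\hf|\gamma|\one_{r\le4},\qquad|D\mathcal W|\le C\hf\big(|D^2g|/g+|\gamma||w|\big)\one_{r\le4}.
\end{gather*}
We split $u=y+\mathcal W/\hf$ in \eqref{Eeq}. Since $j=\Pi[D\xi\nabla(f/\hf-1)]$, an integration by parts with respect to $\mu$ gives
\begin{equation}\label{split}
\int u\cdot j\,d\hr=\int y\cdot j\,d\hr-\int(\delta G:D\mathcal W-\delta B\cdot\mathcal W)\,d\hm.
\end{equation}

On $\{r\le4\}$ we have $\hr\le4\eta$, so \eqref{hess} controls all terms in $g$. On $\{r>2\}$ we use $\hr(r>2)\le C\hat H$ and $\ve\omega^4|u|^2\le\ve^{-2/3}+\ve^6\omega^8|u|^8$. Note also that
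\[
\mathcal R(y)\le C\mathcal R(u)+C\ve^2\omega^4|\gamma|^4\one_{r\le4}.
\]
Thus \eqref{yj}, \eqref{Rb} and Proposition \ref{smoothing} bound the first term of \eqref{split}:
\[
\int|y||j|\,d\hr\le\tfrac18\mathcal D+C\big(\ve\|w\|^2+\ve^2\|u\|^2+\ve^{-2/3}\hat H+\ve^2t^{-2}H_0\big).
\]
For the second term, \eqref{fibre} gives $|\delta B|\le C\ve\sqrt\iota$ and $|\delta G|+|\delta G|^2\le C\ve\omega^2\sqrt\iota$. Hence
\begin{align*}
C|\delta G|\frac{|D^2g|}g+|\delta B||\gamma|&\le\tfrac18\iota+C\ve^2\Big(\omega^4\frac{|D^2g|^2}{g^2}+|\gamma|^2\Big),\\
C|\delta G||\gamma||w|\le\ve^{1/3}|w|^2+C\ve^{-1/3}|\delta G|^2|\gamma|^2&\le\ve^{1/3}|w|^2+\tfrac18\iota+C\ve^{4/3}\omega^4|\gamma|^4.
\end{align*}
Collecting these estimates,
\[
E'\le-\tfrac58\mathcal D+C\big(\ve^{1/3}\|w\|^2+\ve^2\|u\|^2+\ve^{-2/3}\hat H+\ve^{4/3}t^{-2}H_0\big).
\]
By \eqref{defect}, \eqref{yj} and \eqref{Rb},
\[
\hat H'=-\int w\cdot(Aw+h)\,d\hr\le-c\|w\|^2+C\mathcal D+C\ve^2H_0.
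\]

Let $\mathcal G=E+C_1\ve^{1/3}\hat H$, with $C_1$ large enough to absorb the term $\|w\|^2$. For small $\ve$, the extra term $CC_1\ve^{1/3}\mathcal D$ is at most $\frac18\mathcal D$. Using $E\le K\ve\mathcal D$ and \eqref{H1}, we arrive at
\[
\mathcal G'\le-c\ve^{-1}\mathcal G+C\ve^2\|u\|^2+C\ve^{4/3}\Lambda t^{-2}H_0.
\]
For $4\ve\le t\le1$ we integrate over $[t/2,t]$. We have $\mathcal G_{t/2}\le CH_0$, and we apply \eqref{window} on consecutive intervals of length $\ve$. The result is
\[
E_t\le C\big(e^{-ct/\ve}+\ve^{7/3}\Lambda t^{-2}\big)H_0\le C(\ve/t)^{9/4}H_0.
\]
For $t\le4\ve$ the first claim follows from $E_t\le H_0$. For $t>1$ we restart at time $t-1$ and use $\Ent(\rho_{t-1}|\mu)\le H_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for regular data}

Fix $T>0$ and let $T_*=T\wedge1$. We apply Proposition \ref{HJ} with
\[
t(s)=s+\tfrac12\tau_s\vartheta(s),\qquad\tau_s=(T-s)\wedge1,\qquad\vartheta(s)=1-\tfrac12(1+s/\ve)^{-1/8}.
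\]
This curve satisfies
\[
\tfrac14\tau_s\le t(s)-s\le\tfrac12\tau_s,\qquad t'(s)\ge\tfrac12+\frac{\tau_s}{32\,\ve}(1+s/\ve)^{-9/8}.
\]
It remains to estimate $\int_0^Tm/t'\,ds$.

If $T\le\ve$, we use $m\le C\ve H_0/T$. This follows from $E_s\le H_0$ on $[0,T/2]$ and from Proposition \ref{smoothing} on $[T/2,T]$. The integral is then at most $C\ve H_0$, as required.

If $T>\ve$, we split the time interval into three parts and use Proposition \ref{Eprop} on each. On $[0,T_*/2]$ we have $\tau_s\ge T_*/2$, so
\[
\int_0^{T_*/2}\frac m{t'}\,ds\le C\frac{\ve^2}{T_*^2}\int_0^{T_*/2}(1+s/\ve)^{9/8}E_s\,ds\le C\frac{\ve^3}{T_*^2}H_0.
\]
The interval $[T_*/2,T-T_*/2]$ is nontrivial only if $T>1$. It contributes at most
\[
C\ve\int_{1/2}^\infty E_s\,ds\le C\ve^3H_0.
\]
On $[T-T_*/2,T]$ we have $\|h_s\|^2\le CH_0$ and $\ve E_s\le C\kappa H_0$, where $\kappa=\ve(\ve/T_*)^{9/4}$. This part is at most
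\[
CH_0\int_0^{T_*}\min\{1,\kappa/s\}\,ds=CH_0\,\kappa\Big(1+\frac{13}4\log\frac{T_*}\ve\Big)\le C\frac{\ve^3}{T_*^2}H_0.
\]
This proves \eqref{new}.

For affine $\xi$ we replace $m$ by $\ve E_s$. The integral is then at most $C\ve^2H_0$ if $T\le\ve$. If $T>\ve$, the three parts are at most $C\ve^3H_0/T_*$, $C\ve^3H_0$ and $C\kappa T_*H_0\le C\ve^3H_0/T_*$. \qed

\subsection{Estimates for general initial data}\label{general}

Let $\beta$ be the prefactor of $H_0$ just obtained at time $T$. Let $f_0$ be regular and $\phi\in C_b^\infty(\R^k)$. We apply the estimate with the regular density $g_0$ proportional to $\hf_0/\bP_Te^\phi$. Together with $\int\phi\,d\hr_T\le\Ent(\hr_T|\eta_T)+\log\int e^\phi d\eta_T$, it gives
\[
\int\phi\,d\hr_T\le\int\log\bP_Te^\phi\,d\hr_0+\beta\Ent(\rho_0|\mu).
\]
Any density of finite entropy is an $L^1(\mu)$ limit of regular densities whose entropies converge. So this inequality holds for every $\rho_0$. For an arbitrary $\eta_0$, the first term on the right is at most $\Ent(\hr_0|\eta_0)+\log\int e^\phi d\eta_T$. Taking the supremum over $\phi$ in the variational formula for $\Ent(\hr_T|\eta_T)$ completes the proof of Theorem \ref{main}. \qed

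\section{Optimality under a scale separation assumption}\label{S4}

In this section we prove Theorem \ref{lower}. Constants may depend on the example, but not on $\ve$ or $t$.

\subsection{A scale-separated potential with a curved valley}

Take $\chi\in C_c^\infty(\R^2)$ equal to one near the origin, and set $\xi(q)=q_1+\theta_0q_1q_2\chi(q)$. Here $\theta_0>0$ is so small that $\partial_1\xi\ge\frac12$. The gradient lines of $\xi$ solve $dq_2/dq_1=\partial_2\xi/\partial_1\xi$, whose right-hand side is smooth and compactly supported. Let $y(q)$ be the value of $q_2$ at $q_1=-\infty$ on the line through $q$, shifted by a constant so that $y(0)=0$.

Then $\nabla y\perp\nabla\xi$, and $y-q_2$ is constant for large $|q_2|$. The map $q\mapsto(z,y)=(\xi(q),y(q))$ is a diffeomorphism of $\R^2$. This map and its inverse have bounded derivatives of every positive order. Up to a normalising constant, define
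\[
V=\frac{y^2}{2\ve}+\frac{\xi^2}2-\log\big(|\nabla\xi||\nabla y|\big).
\]
This potential has the form \eqref{sep} with $V_0=y^2/2$, and both parts have bounded Hessians. In the coordinates $(z,y)$ we have $\mu=N(0,1)\otimes N(0,\ve)$. Hence Assumption \ref{ass} holds uniformly in $\ve$.

In these coordinates $G(z,y)$ is smooth with bounded derivatives, and $B=zG-\partial_zG$. At the origin $\partial_y$ is parallel to $\partial_{q_2}$ and $\partial_{q_2}G=2\theta_0$. Therefore $\partial_yG(0,0)\ne0$.

\subsection{The lower bound}

Here $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(\mu)$, and $\Pi^\perp=\mathrm{Id}-\Pi$. For a function $\phi$ of $z$ let
\[
S\phi=L\phi-\bL\phi=(G-A)(\phi''-z\phi')+\partial_z(G-A)\,\phi'.
\]
Then $\Pi S=0$. By the Poincar\'e inequality and the integrated form of \eqref{gamma2},
\begin{equation}\label{S}
\|S\phi\|_2\le C\sqrt\ve\,(\|\phi''\|_2+\|\phi'\|_2)\le C\sqrt\ve\,(\|\bL\phi\|_2+\|\phi\|_2).
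\end{equation}
The Poincar\'e inequality also gives $\|\Pi^\perp\psi\|_2^2\le C\ve\|\nabla\psi\|_2^2$ for every $\psi$. By the spectral theorem, it follows that
\begin{equation}\label{T}
\|\Pi^\perp P_s\Pi^\perp\|\le C\min\{1,\ve/s\},\qquad0\le\mathcal T:=\int_0^t\Pi^\perp P_s\Pi^\perp ds\le C(t\wedge\ve).
\end{equation}
For the last bound, note that if $\Pi\psi=0$ then
\[
\int_0^\infty(\psi,P_s\psi)\,ds=\sup_{\psi'}\big[2(\psi,\psi')-\|\nabla\psi'\|_2^2\big]\le C\ve\|\psi\|_2^2.
\]

Fix a nonzero smooth cut-off $0\le\chi_0\le1$, supported in a compact interval on which $\partial_yG(z,0)\ne0$. For $\kappa$ large with $t\kappa^2\le1$, put
\[
\phi=\chi_0(z)\cos\kappa z,\qquad\psi=S\phi,\qquad a=\sqrt\ve\,\kappa^2.
\]
We have $G-A=y\,\partial_yG(z,0)+O(y^2+\ve)$ and $\partial_z^i(G-A)=O(|y|+\sqrt\ve)$. So for small $\ve$,
\[
ca\le\|\psi\|_2\le\|\psi\|_{L^4(\mu)}\le Ca,\qquad\|\nabla\psi\|_2^2\le Ca^2(\ve^{-1}+\kappa^2),\qquad\|\bL^2\phi\|_2+\|\bL\phi\|_2\le C\kappa^4.
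\]
Jensen's inequality for the spectral measure of $\psi$ gives
\[
(\psi,\mathcal T\psi)\ge\|\psi\|_2^2\int_0^t\exp\Big(-s\frac{\|\nabla\psi\|_2^2}{\|\psi\|_2^2}\Big)ds\ge ca^2(t\wedge\ve).
\]

Let $\phi_s=\bP_s\phi$. By Duhamel's formula,
\begin{align*}
\Pi^\perp P_t\phi&=\int_0^t\Pi^\perp P_s\Pi^\perp S\phi_{t-s}\,ds\\
&=\mathcal T\psi+\mathcal TS(\phi_t-\phi)+\int_0^t\Pi^\perp P_s\Pi^\perp S(\phi_{t-s}-\phi_t)\,ds.
\end{align*}
By \eqref{S}, $\|S(\phi_s-\phi_{s'})\|_2\le Ca\kappa^2|s-s'|$. So \eqref{T} yields
\[
\|\Pi^\perp P_t\phi-\mathcal T\psi\|_2\le Ca\,t\kappa^2\,(t\wedge\ve).
\]

Let $\psi_N$ be obtained by truncating $\psi$ at $\pm Na$ and then applying $\Pi^\perp$. Then $|\psi_N|\le2Na$, and $\|\psi-\psi_N\|_2\le Ca/N$ by the $L^4$ bound. Consequently
\[
(\psi_N,P_t\phi)\ge a^2(t\wedge\ve)\big(c-C/N-Ct\kappa^2\big).
\]
Fix $N$ large and take $\kappa^2=\theta/t$ with a fixed small $\theta$, so that the last bracket is at least $c/2$. This $\kappa$ is large enough for all $t\le t_0$, where $t_0>0$ does not depend on $\ve$.

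Finally let $f_0=1+\psi_N/(4Na)$, which takes values in $[\frac12,\frac32]$. Since $\hf_0=1$, we have $\eta_t=\hm$. As $|\phi|\le1$,
\[
\|\hr_t-\eta_t\|_{L^1}\ge(f_0-1,P_t\phi)\ge ca\,(t\wedge\ve)\ge\frac{c\,\ve^{3/2}}{\ve+t}.
\]
Pinsker's inequality proves the theorem for $T\le t_0$. For larger $T$, replace $V$ and $\xi$ by $V(q/\ell)+2\log\ell$ and $\ell\,\xi(q/\ell)$, where $\ell^2=T/t_0$. This slows time by the factor $\ell^2$ and changes only the constants. \qed

\section{Discussion}\label{S5}

\emph{The constants.} Theorem \ref{main} identifies the dependence on $\ve$ and $t$, but its constant is not explicit and depends on $d$. The constants in \eqref{old} are explicit, and its right-hand side contains the entropy dissipated up to time $t$ in place of $\Ent(\rho_0|\mu)$. So \eqref{old} remains useful when there is no scale separation.

\emph{The origin of the rate.} In Section \ref{S4}, the matrix $G$ fluctuates by $\sqrt\ve$ on the level sets. A deviation from local equilibrium lasts for a time $\ve$, and so perturbs the variance of the slow variable by $\ve^{3/2}$. At time $t$ this is compared with a variance of order $t$, which gives the entropy $\ve^3/t^2$.

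\emph{Open issues.} The upper bound holds for all times, but we prove its optimality only on bounded intervals. We do not treat non-reversible or underdamped dynamics. Our proof uses reversibility, in particular in \eqref{Eeq}.

\appendix
\section{Regularity of the effective dynamics}

\begin{proof}[Proof of Lemma \ref{coef}]
By \eqref{diff} and the Poincar\'e inequality,
\[
|\nabla\Pi\phi|\le C(\Pi|\nabla\phi|^2)^{1/2}.
\]
Taking for $\phi$ the entries of $G$, $B$ and $F$ gives the bounds on $DA$, $Db$ and $D^2U$. By (A4), $|b(0)|+|\nabla U(0)|\le C$, which gives the growth bounds. Finally,
\[
\partial_iA=\Pi\big[M_i\cdot\nabla G-(F_i-\partial_iU)(G-A)\big].
\]
The gradient of this integrand is bounded by $C(1+|F-\nabla U|)$. Hence $|D^2A|\le C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eff}]
We have $b=A\nabla U-\Div A$. Mollifying $A$ and $U$ preserves the bounds of Lemma \ref{coef}. By interior Schauder estimates, the mollified semigroups converge locally uniformly together with two derivatives. So we may assume that the coefficients are smooth.

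\emph{Step 1: curvature.} Let $\Gamma_2(\phi)=\frac12\bL\Gamma(\phi)-\Gamma(\phi,\bL\phi)$. With summation over repeated indices,
\[
\Gamma_2(\phi)=A^{ij}A^{lm}\phi_{il}\phi_{jm}+A^{lm}\partial_lA^{ij}(2\phi_{im}\phi_j-\phi_{ij}\phi_m)+\tfrac12(\bL A^{ij})\phi_i\phi_j+A^{ij}\partial_ib^l\,\phi_j\phi_l.
\]
By Lemma \ref{coef}, $DA$, $\bL A$ and $Db$ are bounded. Hence
\begin{equation}\label{gamma2}
\Gamma_2(\phi)\ge c|D^2\phi|^2-C|\nabla\phi|^2.
\end{equation}
In particular the Bakry--\'Emery condition $CD(-C,\infty)$ holds. By \cite[Theorems 3.2.4 and 4.7.2]{BGL}, it implies for $t\le2$ the first bound in \eqref{grad} and the reverse Poincar\'e inequality
\begin{equation}\label{revP}
|\nabla\bP_t\psi|^2\le Ct^{-1}\bP_t(\psi^2).
\end{equation}

\emph{Step 2: the pointwise Hessian bound.} Fix $t$ and $z$. Put $\phi_s=\bP_s\phi$, and define
\[
N(s)^2=\bP_{t-s}|D^2\phi_s|^2(z),\qquad N_0^2=\bP_t|\nabla\phi|^2(z).
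\]
Step 1 gives $\bP_{t-s}|\nabla\phi_s|^2(z)\le CN_0^2$. Differentiating $\bP_{t-s}\Gamma(\phi_s)$ in $s$ and using \eqref{gamma2} then gives $\int_0^tN^2ds\le CN_0^2$. Next, differentiating the equation for $\phi_s$ in space yields
\[
\partial_i\phi_s=\bP_s\partial_i\phi+\int_0^s\bP_{s-r}\big(\partial_iA:D^2\phi_r-\partial_ib\cdot\nabla\phi_r\big)dr.
\]
We apply \eqref{revP} and then Minkowski's inequality, and find
\[
N(s)\le Cs^{-1/2}N_0+C\int_0^s(s-r)^{-1/2}N(r)\,dr.
\]
Inserting this inequality into itself gives $N(t)\le Ct^{-1/2}N_0+C\int_0^tN\,dr\le Ct^{-1/2}N_0$. This is the second bound in \eqref{grad}.

\emph{Step 3: the integrated bounds.} Let $H=\Ent(\eta_0|\hm)$, $\phi=\log g_t$ and $\bar I_t=\int\Gamma(\phi)\,d\eta_t$. We have $\int_0^\infty\bar I\,dt\le H$ and $\bar I'=-2\int\Gamma_2(\phi)\,d\eta_t$. With \eqref{gamma2}, this gives
\begin{equation}\label{fisher}
\bar I_t+\int_{t/2}^t\int|D^2\log g_s|^2d\eta_s\,ds\le CH/t.
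\end{equation}
Set $Q_t=\int\omega^2\big((\bL g_t/g_t)^2+|\gamma|^4\big)d\eta_t$. Writing $|\gamma|^4g=|\gamma|^2\gamma\cdot\nabla g$ and integrating by parts,
\[
\int\omega^2|\gamma|^4d\eta\le C\int\big(\omega^2|\gamma|^2|D^2\phi|+\omega|\gamma|^3\big)d\eta.
\]
Also $\bL g/g=\bL\phi+\Gamma(\phi)$ and $\omega|\bL\phi|\le C(|D^2\phi|+|\gamma|)$. By Young's inequality,
\begin{equation}\label{Q}
Q_t\le C\int|D^2\phi|^2d\eta_t+C\bar I_t.
\end{equation}

For $s\le t\le2$ we have $\bL g_t=\bP_{t-s}\bL g_s$ and $|\nabla g_t|\le C\bP_{t-s}|\nabla g_s|$. By H\"older's inequality,
\[
\frac{(\bL g_t)^2}{g_t}+\frac{|\nabla g_t|^4}{g_t^3}\le C\bP_{t-s}\Big[\frac{(\bL g_s)^2}{g_s}+\frac{|\nabla g_s|^4}{g_s^3}\Big].
\]
Since $\bL\omega^2\le C\omega^2$, we have $\bP_{t-s}\omega^2\le C\omega^2$. By symmetry it follows that $Q_t\le CQ_s$. Averaging over $s\in[t/2,t]$ and using \eqref{fisher} and \eqref{Q} gives $Q_t\le CH/t^2$.

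It remains to recover the full Hessian. For $\chi=\omega^2g_t$, integration by parts gives
\[
\int\Gamma_2(\phi)\chi\,d\hm=\int\Big[(\bL\phi)^2\chi+\bL\phi\,\Gamma(\phi,\chi)-\tfrac12\Gamma(\Gamma(\phi),\chi)\Big]d\hm.
\]
Here $|\nabla\chi|\le C(1+|\gamma|)\chi$ and $|\nabla\Gamma(\phi)|\le C|\gamma|(|D^2\phi|+|\gamma|)$. So \eqref{gamma2} and Young's inequality yield
\[
\int\omega^2|D^2\phi|^2d\eta_t\le C(Q_t+\bar I_t)\le CH/t^2.
\]
Since $D^2g/g=D^2\phi+\gamma\otimes\gamma$, this proves \eqref{hess}.
\end{proof}

\end{document}
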